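# Echo Feedback and the Optimal Diversity-Multiplexing Tradeoff of Two-way MIMO Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feedback lets a transmitter save its power for deep fades, but on a two-way link both the training and the feedback are noisy. Aggarwal and Sabharwal found achievable diversity-multiplexing tradeoffs for such links in frequency division duplex (FDD) systems. We determine the optimal tradeoff for any number of rounds. With $m$ transmit antennas, $n$ receive antennas and $K-1$ rounds of training and feedback before the data, it is

$$d^*(r)=mn+(mn)^2+\cdots+(mn)^K-(m+n-1)r,\qquad 0<r<\min(m,n).$$

The protocol that achieves it has the receiver echo a measure of the energy it hears, so that a fade on the feedback link can only raise the transmit power. The converse holds for all interactive protocols, even with noiseless output feedback. Both bounds concern the error probability at finite block length. We also solve the case in which a round trains only some of the antennas, where diversity grows faster per training symbol.

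## I. Introduction

Under a long-term power constraint, channel state information at the transmitter greatly increases the diversity order of a fading link, because a rare bad state can be given a large power. With a perfectly informed receiver and noiseless quantized feedback, diversity grows without bound in the number of feedback levels [4], [5]. Power-controlled ARQ has a similar effect [7]. In practice, the receiver learns the channel from noisy training and reports over a link that also fades. This two-way setting was introduced for time division duplex (TDD) systems in [8].

Aggarwal and Sabharwal [1] studied FDD systems, where the two links are independent. Let $G(r,p)$ be the tradeoff without feedback at power $\mathsf{SNR}^p$. Their main theorem states that one round of training and one noisy feedback bit achieve $G(r,1+G(r,1))$. In [2] they improved this for $r>\min(m,n)-1$ by using more feedback levels. They also showed that $K$ forward transmissions with binary feedback achieve $G_K(r)$, where $G_0=0$ and $G_k(r)=G(r,1+G_{k-1}(r))$. To our knowledge these are the best FDD tradeoffs established so far. The converse in [1] covers only zero multiplexing and the protocol family considered there.

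Our main result is the exact tradeoff. For a $2\times2$ system with one feedback round and $r=1$, it raises the diversity order from $5$ to $17$, and with two rounds from $21$ to $81$. It also shows that noise on the feedback link costs no diversity when the two nodes have equal power budgets.

We reach the result in two steps. First, we bound every protocol by comparing the channel with one whose output is pure noise. This limits how fast the transmit power can grow from round to round, and a packing argument in the last round gives the dependence on $r$. Second, we meet the bound with *echo feedback*. The transmitter divides the power it sent by the echo it receives. A weak echo may come from a fade in either direction, but the two cases need not be told apart: both are rare enough to pay for the extra power.

Several ingredients come from earlier work. Power-controlled training is from [1], [8]. Escalating the training power over rounds, and signalling a bad channel by silence, are from [2]. Power inversely proportional to the probability of a state is used in [5], [6], and determinant-based channel inversion in [14]. Echoing a training signal appears in [10], and interleaving single-antenna training with feedback in [11], both for beamforming. Our data phase combines pilots with a coherent code, as in [12], [15], and uses the codes of [9] through their approximate universality [13]. The contributions here are the echo and power-update rules, their analysis, and the converse.

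Section II gives the model and summarizes the results. Section III presents the converse and Section IV the protocol. Section V compares numerical values, and Section VI concludes. The longer proofs are in the appendices.

## II. Preliminaries

### A. Two-way Channel Model

The transmitter $\mathsf T$ has $m$ antennas and the receiver $\mathsf R$ has $n$. The two links are

$$\mathsf T\to\mathsf R:\ Y=HX+W,\qquad\qquad \mathsf R\to\mathsf T:\ Y_f=H_fX_f+W_f .$$

The entries of $H,H_f,W,W_f$ are independent $CN(0,1)$ variables. The matrices $H$ and $H_f$ stay fixed during the protocol and are unknown to both nodes. Each node may spend expected energy at most $\mathsf{SNR}$ per channel use, averaged over its transmissions.

We write $\mu=\min(m,n)$, $\Pi$ for probability, $\|\cdot\|$ for the Frobenius norm, and $\doteq$ for exponential equality as in [3]. Logarithms are natural.

### B. Obtaining Channel State Information

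A *schedule* consists of $K\ge2$ forward transmissions of fixed lengths $\ell_1,\dots,\ell_K\geq 1$. Here $K$ counts transmissions, whereas in [1] it counts feedback levels. Each of the first $K-1$ transmissions is followed by $n$ uses of the feedback link, one for each antenna of $\mathsf R$. Put $t_0=0$ and $t_k=\ell_1+\cdots+\ell_k$. We assume

$$t_{K-1}\ge m,\qquad \ell_K=m+L,\qquad L\ge m .$$

Thus there is time to train every antenna before the last transmission, which has room for $m$ pilots and $L$ data symbols.

A *protocol* may use these slots in any way. Each node sends an arbitrary, possibly randomized, function of what it knows, and data may be placed in any forward slot. The receiver decodes after the last transmission.

The schedule determines exponents $p_1,\dots,p_K$. Let $p(t)=p_k$ for $t_{k-1}<t\le t_k$, and $p(t)=0$ for $t\le0$. Define

$$p_1=1,\qquad s_k=\sum_{t=t_k-m+1}^{t_k}p(t),\qquad p_{k+1}=1+ns_k. \tag{1}$$

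The $p_k$ are increasing, since $s_k\ge p_k$. Also $s_{K-1}\ge p_{K-1}+m-1$, so

$$\Delta:=p_K-p_{K-1}\ge mn. \tag{2}$$

### C. Diversity-Multiplexing Tradeoff

The message is uniform over $M=\lceil\mathsf{SNR}^{rL}\rceil$ values. As in [1], [2], the multiplexing gain $r$ is measured per data symbol. If the whole exchange takes $T_{\rm coh}$ channel uses, the net gain is $rL/T_{\rm coh}$.

A family of protocols with error probability $P_e$ has diversity order $\liminf_{\mathsf{SNR}\to\infty}(-\log P_e/\log\mathsf{SNR})$. The supremum over all families is denoted $d^*(r)$.

We use two known results.

**Lemma 1** ([3], with the SNR rescaled). *For $p>0$ and $0<r<p\mu$, as $\rho\to\infty$,*

$$\Pi\big(\det(I+\rho^pH^\dagger H)\le\rho^r\big)\doteq\rho^{-G(r,p)},$$

*where $G(\cdot,p)$ interpolates linearly between the points $(jp,\ p(m-j)(n-j))$, $j=0,\dots,\mu$. In particular, $G(r,p)=mnp-(m+n-1)r$ for $r\le p$.*

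**Lemma 2** ([9]). *For $L\ge m$ there is $c>0$ such that, for every $M$, there are $m\times L$ matrices $X(1),\dots,X(M)$ of norm at most $1$ with*

$$\det\big[(X(w)-X(v))(X(w)-X(v))^\dagger\big]\ge cM^{-1/L}\qquad(w\ne v).$$

To obtain this form, recall that the division algebra construction of [9] gives a lattice of real rank $2L^2$ in $\mathbb C^{L\times L}$ whose nonzero elements satisfy $|\det|\ge1$. Take $M$ lattice points in a ball of radius $O(M^{1/(2L^2)})$, scale the ball to radius $1$, and keep the first $m$ rows. By Fischer's inequality, deleting the other rows costs at most a factor $4^{L-m}$ in the Gram determinant.

### D. Summary of Results

For every schedule and every $0<r<\mu$, we prove

$$\boxed{\,d^*(r)=mn\,p_K-(m+n-1)r.\,} \tag{3}$$

Table I compares (3) with earlier results when each training round has length $m$. In the table, $c_r=(r-\mu+1)^+/\mu$.

**Table I. Diversity-multiplexing tradeoffs.**

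| Case | Forward transmissions | Tradeoff | Status |
|---|---|---|---|
| FDD, one bit [1] | $2$ | $G(r,1+G(r,1))$ | achievable |
| FDD, many levels [2] | $2$ | $G(r,1+G(r,1+c_r))$ | achievable |
| FDD, one bit per round [2] | $K$ | $G_K(r)$ | achievable |
| TDD [2] | $K$ | $\sum_{j=1}^K(mn)^j-(mn)^{K-2}(m+n-1)r$ | achievable |
| FDD, this paper | $K$ | $\sum_{j=1}^K(mn)^j-(m+n-1)r$ | optimal |

## III. CSI$\widehat{\text R}$T$_{\rm y}$: Estimated CSIR with Noiseless Output Feedback

In this section, the transmitter is shown the receiver's entire output after each forward transmission, and the nodes may share randomness. Such a system can simulate any feedback link that is independent of $H$ and $W$. An example illustrates why its diversity is still finite.

*Example 1 (SISO).* Let $m=n=1$, so that $p_k=k$. A first transmission at power $\mathsf{SNR}$ is lost in noise with probability about $\mathsf{SNR}^{-1}$. On that event the transmitter can afford power $\mathsf{SNR}^2$, which is lost with overall probability about $\mathsf{SNR}^{-2}$, and so on. If $|H|^2$ is slightly below $\mathsf{SNR}^{-(K-r)}$, the first $K-1$ transmissions are all lost. The last then has power at most $\mathsf{SNR}^K$ and cannot carry the message. This suggests the bound $K-r$. ∎

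With several antennas, the probability of hearing nothing is governed by the determinant of the accumulated input covariance. Only the $m$ strongest symbols affect its exponent, which explains (1).

**Theorem 1.** *Let $0<r<\mu$. Every family of protocols, even with noiseless output feedback and shared randomness, satisfies*

$$\limsup_{\mathsf{SNR}\to\infty}\frac{-\log P_e}{\log \mathsf{SNR}}\le mn\,p_K-(m+n-1)r .$$

*Proof.* See Appendix A. ∎

## IV. CSI$\widehat{\text R}\widehat{\text T}$: Estimated CSIR with Noisy Feedback

We now show that the noisy feedback link is enough to meet this bound. This is our main result.

**Theorem 2.** *For every schedule and $0<r<\mu$, the optimal diversity-multiplexing tradeoff of the two-way FDD channel is $d^*(r)=mn\,p_K-(m+n-1)r$. It is achieved by the protocol below.*

### A. Protocol

The protocol uses a nominal power $\rho$, which will differ from $\mathsf{SNR}$ by a logarithmic factor. For a matrix $V$ with columns $v_1,\dots,v_m$, let $\bar V$ denote its first $\mu$ columns. Put $n_j=n-1$ for $j\le\mu$ and $n_j=n$ for $j>\mu$, and define

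$$\Phi(V)=\det(I+\bar V^\dagger\bar V)\prod_{j=1}^m(1+\|v_j\|^2)^{n_j}. \tag{4}$$

The determinant detects a loss of rank, and the column norms detect a deep fade. Set $P_1=\rho$. Phases 1 and 2 are run for $k=1,\dots,K-1$, and Phase 3 is run once.

**Phase 1 (training).** At each time $t$ of the $k$th transmission, $\mathsf T$ sends the symbol $\sqrt{P_k}$ from antenna $j\equiv t\pmod m$ alone. Afterwards, $\mathsf R$ forms the $n\times m$ matrix $V_k$ whose $j$th column is the latest output due to antenna $j$. Likewise, $\mathsf T$ forms the diagonal matrix $D_k$ whose $j$th entry is the latest power used on antenna $j$. An antenna not yet used has column $0$ in $V_k$ and entry $1$ in $D_k$.

**Phase 2 (echo).** $\mathsf R$ sends $\sqrt{Q_k}\,I_n$, where $Q_k=\Phi(V_k)^{1/(mn)}$. $\mathsf T$ measures $S_k=1+\|Y_{f,k}\|^2$ and sets

$$P_{k+1}=\max\left\{P_k,\ \frac{\rho\,(\det D_k)^n}{S_k^{mn}}\right\}. \tag{5}$$

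**Phase 3 (data).** To convey message $w$, $\mathsf T$ sends $\sqrt{P_K}\,[\,I_m\ \ X(w)\,]$, using the code of Lemma 2. $\mathsf R$ splits its output as $[\,\widehat A\ \ Y_d\,]$ and selects the $v$ that minimizes $\|Y_d-\widehat AX(v)\|$.

The receiver never needs to know the powers $P_k$. Since $S_k\ge1$ and $\det D_k$ is the product of the last $m$ training powers (or of all of them, if there are fewer), induction on (1) gives

$$\rho\le P_k\le\rho^{p_k}\qquad\text{for all }k. \tag{6}$$

*Example 2 (SISO).* Let $|H|^2=\rho^{-\alpha}$ and $|H_f|^2=\rho^{-\eta}$. Then $S_k$ is about $1+P_k\rho^{-\alpha-\eta}$, so $P_k$ has exponent $1+\min(k-1,\alpha+\eta)$. This state has probability about $\rho^{-\alpha-\eta}$, so the power is affordable. The received SNR in Phase 3 has exponent at least $\min(K-\alpha,1)$, whatever the value of $\eta\geq0$. Decoding therefore fails only if $\alpha\ge K-r$. The diversity order is $K-r$, compared with $G_K(r)=K(1-r)$. ∎

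### B. Analysis

Write $a\lesssim b$ if $a\le(\log\rho)^Cb$ for all large $\rho$, with $C$ depending only on $m$, $n$ and the schedule. Write $a\approx b$ if both $a\lesssim b$ and $b\lesssim a$.

Let $\mathcal G$ be the event that all fading coefficients and noise samples have modulus at most $\log\rho$. Then $\Pi(\mathcal G^c)=O(e^{-\log^2\rho})$, which decays faster than any power of $\rho$.

Let $h_j$ be the $j$th column of $H$. For a positive diagonal matrix $D$ with leading $\mu\times\mu$ block $\bar D$, define

$$F(D)=\det(\bar D^{-1}+\bar H^\dagger\bar H)\prod_{j=1}^m\big(D_{jj}^{-1}+\|h_j\|^2\big)^{n_j},$$

$$\xi=\|H_f\|^{2mn}\det(\bar H^\dagger\bar H)\prod_{j=1}^m\|h_j\|^{2n_j}.$$

The next three lemmas are proved in Appendix B. The first bounds the power update from both sides. Its lower bound does not involve $H_f$, so a feedback fade cannot cause an outage.

**Lemma 3.** *On $\mathcal G$, for $1\le k<K$,*

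$$\frac{\rho}{F(D_k)}\ \lesssim\ \frac{\rho\,(\det D_k)^n}{S_k^{mn}}\ \lesssim\ \frac{\rho}{\xi}. \tag{7}$$

**Lemma 4.** *For all $k$, $\mathbb E P_k\lesssim\rho$ and $\mathbb EQ_k\lesssim\rho$.*

**Lemma 5.** *Fix $r'<\mu$. For large $\rho$, on $\mathcal G$, the inequality $\det(I+P_KH^\dagger H)\le\rho^{r'}$ implies $P_K\gtrsim\rho^{p_K}$.*

*Proof of Theorem 2.* The upper bound is Theorem 1. By Lemma 4, both power constraints hold if $\rho=\mathsf{SNR}/(\log\mathsf{SNR})^{C_0}$ for a large constant $C_0$. Then $M^{1/L}\lesssim\rho^r$.

In Phase 3 we have $\widehat A=\sqrt{P_K}H+W'$ and $Y_d=\sqrt{P_K}HX(w)+W''$. On $\mathcal G$, the metric of the true message is $\|W''-W'X(w)\|\lesssim1$. If some $v\ne w$ is selected, its metric is no larger. The triangle inequality gives $\|\widehat A(X(w)-X(v))\|\lesssim1$, and hence

$$\|\sqrt{P_K}\,H(X(w)-X(v))\|\lesssim1 .$$

Let $B=(X(w)-X(v))(X(w)-X(v))^\dagger$. The positive definite matrix $B^{1/2}(I+P_KH^\dagger H)B^{1/2}$ has trace $\lesssim1$, and therefore determinant $\lesssim1$. By Lemma 2,

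$$\det(I+P_KH^\dagger H)\lesssim1/\det B\lesssim\rho^r .$$

Fix $r'\in(r,\mu)$. Lemma 5 now gives $P_K\gtrsim\rho^{p_K}$, so $\det(I+\rho^{p_K}H^\dagger H)\le\rho^{r'}$ for large $\rho$. By Lemma 1,

$$P_e\le\Pi(\mathcal G^c)+\rho^{-G(r',p_K)+o(1)} .$$

Since $p_K>mn>r'$, we have $G(r',p_K)=mn\,p_K-(m+n-1)r'$. Letting $r'\downarrow r$ completes the proof. ∎

**Remark 1.** Lemmas 1 and 5 and the bound (6) show that the outage event $\log\det(I+P_KH^\dagger H)<r\log\mathsf{SNR}$ has the same exponent. The gain over [1], [2], which use outage as their criterion, is therefore not due to the change of criterion.

**Remark 2.** A finite feedback alphabet comes arbitrarily close to (3). Fix a small $\delta>0$ and round $Q_k$ down to the set $\{\rho^{j\delta}:0\le j\le p_K/\delta\}$. On $\mathcal G$ this reduces $Q_k$ by a factor of at most $\rho^\delta$. The lower bound in (7) is unchanged, and the upper bound grows by $\rho^{mn\delta}$. Taking $\rho\doteq\mathsf{SNR}^{1/(1+mn\delta)}$, the same proof gives diversity order $mn\,p_K/(1+mn\delta)-(m+n-1)r$.

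### C. Choice of Schedule

**Corollary 1.** *If $\ell_k\ge m$ for all $k<K$, then for $0<r<\mu$,*

$$d^*(r)=\sum_{j=1}^K(mn)^j-(m+n-1)r\ >\ G_K(r).$$

*For $K=2$ and $\mu\ge2$, also $d^*(r)>G(r,1+G(r,1+c_r))$.*

*Proof.* Here (1) reads $p_{k+1}=1+mn\,p_k$, which gives the formula. The function $G(r,p)$ is strictly increasing in $p$ and is less than $mnp$ for $r>0$. By induction, $1+G_{k-1}(r)<p_k$ for $k\ge2$. Hence $G_K(r)<G(r,p_K)=d^*(r)$.

For the last claim, $G(r,1+c_r)$ equals $G(r,1)$ if $r\le\mu-1$, and $|m-n|+1$ otherwise. Both are less than $mn=p_2-1$ when $\mu\ge2$. ∎

For $K=2$ and $\mu=1$, the many-level scheme of [2] already reaches the outage exponent $d^*(r)$, and Theorem 1 shows that this value is optimal. The authors of [2] also note that their multi-round scheme extends to larger alphabets. Theorem 1 bounds every such extension.

Rounds shorter than $m$ give a further gain, which persists as $r\to0$.

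**Corollary 2.** *Among schedules with $t_{K-1}=t\ge m$, diversity is maximized by feeding back after every symbol. The maximum is $mn\,q_{t+1}-(m+n-1)r$, where $q_j=0$ for $j\le0$ and*

$$q_{j+1}=1+n(q_j+q_{j-1}+\cdots+q_{j-m+1}),\qquad j\ge0 .$$

*If $m\ge2$, then $q_j=\Theta(\beta^j)$, where $\beta$ is the positive root of $\beta^m=n(\beta^{m-1}+\cdots+1)$. This rate exceeds the growth rate $(mn)^{1/m}$ per symbol of Corollary 1.*

*Proof.* For single-symbol rounds, (1) gives $p_k=q_k$. For any schedule, induction and the monotonicity of $q_j$ give $p_{k+1}\le q_{t_k+1}$.

The shifted sequence $q_j+1/(mn-1)$ is positive and satisfies the homogeneous recursion. It therefore lies between two positive multiples of $\beta^j$. Finally, $\beta>1$, so $\beta^m>mn$. ∎

## V. Numerical Results

Table II evaluates the formulas for $m=n=2$. The FDD tradeoffs of [1], [2] lose most or all of their diversity as $r$ approaches $2$, while the optimal tradeoff loses only $6$. With three forward transmissions, echo feedback also exceeds the TDD tradeoff of [2], although it does not use reciprocity.

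The last row uses the same four training symbols as the three rows above it, but feeds back after each symbol. Its exponents are $p_k=1,3,9,25,69$.

**Table II. Diversity orders for $m=n=2$.**

| Scheme | $K$ | $r\to0$ | $r=0.5$ | $r=1$ | $r=1.5$ | $r\to2$ |
|---|---|---|---|---|---|---|
| FDD, one bit [1] | 2 | 20 | 12.5 | 5 | 1.5 | 0 |
| FDD, many levels [2] | 2 | 20 | 12.5 | 5 | 3.5 | 2 |
| **Optimal FDD** | 2 | **20** | **18.5** | **17** | **15.5** | **14** |
| FDD, one bit per round [2] | 3 | 84 | 52.5 | 21 | 5.5 | 0 |
| TDD [2] | 3 | 84 | 78 | 72 | 66 | 60 |
| **Optimal FDD** | 3 | **84** | **82.5** | **81** | **79.5** | **78** |
| **Optimal FDD, single-symbol rounds** | 5 | **276** | **274.5** | **273** | **271.5** | **270** |

## VI. Conclusions

For $0<r<\min(m,n)$, the optimal tradeoff of the two-way FDD channel is a straight line of slope $-(m+n-1)$, and the schedule fixes its intercept through (1). The limit comes from noise in the forward training, since a noisy echo performs as well as noiseless output feedback.

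Several cases are not settled here. These include a feedback link whose SNR has a smaller exponent, multiple access channels, and rates so high that the training slots must also carry data. Theorem 1 also does not cover TDD systems, where reverse transmissions probe $H$ as well.

## Appendix A: Proof of Theorem 1

In this appendix $\rho=\mathsf{SNR}$ and $\ell=\ell_K=m+L$. The positive constants $c,C$ depend only on $m$, $n$ and the schedule, and may change from line to line.

Let $U$ collect all randomness other than the message $w$, the channel $H$ and the forward noise. Give $U$ to both nodes. Then $X_k$ is a deterministic function of $(w,U,Y_1,\dots,Y_{k-1})$, and the decoder is a deterministic function of $(U,Y_1,\dots,Y_K)$. Put

$$\Lambda_0=I,\qquad\Lambda_k=I+\sum_{i\le k}X_iX_i^\dagger,\qquad Y_p=[Y_1\cdots Y_{K-1}],\qquad X_p=[X_1\cdots X_{K-1}].$$

### 1) Comparison with pure noise

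Fix $(w,U)$. Let $Y$ consist of the first $k$ output blocks and let $X$ be the inputs that they determine. By the chain rule, the density of $Y$ given $H$ is $\pi^{-nt_k}e^{-\|Y-HX\|^2}$. Integrating over $H$ by completing the square gives

$$f(Y\mid w,U)=\pi^{-nt_k}(\det\Lambda_k)^{-n}\exp\Big(-\min_\Gamma\big\{\|\Gamma\|^2+\|Y-\Gamma X\|^2\big\}\Big), \tag{8}$$

where $\Gamma$ ranges over $n\times m$ matrices. Choosing $\Gamma=0$ shows that $f(Y\mid w,U)\ge(\det\Lambda_k)^{-n}\phi(Y)$, where $\phi$ is the density of pure noise.

Let $\Pi_0$ be the law under which $Y_p$ is pure noise, independent of $(w,U)$. The last inequality and the power constraint give

$$\mathbb E_0\big[\|X_k\|^2(\det\Lambda_{k-1})^{-n}\big]\le\mathbb E\|X_k\|^2\le t_K\rho\qquad(1\le k\le K).$$

Call $w$ *admissible* for $\omega=(U,Y_p)$ if

$$\|Y_p\|^2\le4nt_K\qquad\text{and}\qquad\|X_k\|^2\le4Kt_K\,\rho\,(\det\Lambda_{k-1})^n\ \text{ for all }k .$$

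By Markov's inequality, this has $\Pi_0$-probability at least $1/2$. Hence there is a set $\Omega$ of values of $\omega$, with $\Pi_0(\Omega)\ge1/3$, for each of which at least $M/4$ messages are admissible. Fix $\omega\in\Omega$.

We claim that every admissible message satisfies

$$\|X_k\|^2\le C\rho^{p_k}\qquad(1\le k\le K). \tag{9}$$

For $k=1$ this is immediate. Suppose it holds up to $k$. The determinant $\det\Lambda_k$ is the sum of the Gram determinants of all sets of at most $m$ input columns. By Hadamard's inequality and the monotonicity of $p(t)$, each of these is at most $C\rho^{s_k}$. Admissibility then gives $\|X_{k+1}\|^2\le C\rho^{1+ns_k}=C\rho^{p_{k+1}}$.

### 2) A lower bound on the output density

For admissible $w$, put $Z=\rho^{-p_{K-1}/2}X_K$ and $\Sigma_w=I_\ell+Z^\dagger Z$. Let $\lambda_1\ge\dots\ge\lambda_m\ge1$ be the largest $m$ eigenvalues of $\Sigma_w$. The others equal $1$.

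By (9), $\lambda_1\le C\rho^\Delta$ and $\Lambda_K\preceq C\rho^{p_{K-1}}(I+ZZ^\dagger)$. Thus $\det\Lambda_K\le C\rho^{mp_{K-1}}\prod_i\lambda_i$.

Suppose that every row $y$ of $Y_K$ satisfies

$$y\,\Sigma_w^{-1}y^\dagger\le2. \tag{10}$$

Then

$$\min_\Gamma\{\|\Gamma\|^2+\|Y_K-\Gamma Z\|^2\}=\operatorname{tr}(Y_K\Sigma_w^{-1}Y_K^\dagger)\le2n .$$

Let $\Gamma_0$ be the minimizer, and substitute $\Gamma=\rho^{-p_{K-1}/2}\Gamma_0$ in (8). Both $\|Y_p\|$ and $\|\Gamma X_p\|$ are at most $C$, so the minimum in (8) is at most $C$. Since $\phi\le1$,

$$f(Y_p,Y_K\mid w,U)\ge c\,\phi(Y_p)\,\rho^{-mnp_{K-1}}\prod_{i=1}^m\lambda_i^{-n}. \tag{11}$$

Round each $\min(\lambda_i,\rho^\Delta)$ down to a power of two. There are at most $C(\log\rho)^m$ possible outcomes. Hence there are numbers $\Delta\ge\sigma_1\ge\dots\ge\sigma_m\ge0$ and a set $\mathcal W$ of admissible messages such that

$$|\mathcal W|\ge cM(\log\rho)^{-m},\qquad\rho^{\sigma_i}\le\lambda_i\le C\rho^{\sigma_i}\quad\text{for all }w\in\mathcal W\text{ and all }i .$$

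### 3) Packing outputs of nearly rank one

Fix $0<r'<r$. Let $a$ be the largest number in $[0,\sigma_1]$ for which

$$La+b\le Lr',\qquad\text{where }b=\sum_{i=1}^m(a-\sigma_i)^+ . \tag{12}$$

For $w\in\mathcal W$, let $\mathcal E_w\subset\mathbb C^\ell$ be the centered ellipsoid with the principal axes of $\Sigma_w$ and squared semi-axes

$$\rho^{\min(a,\sigma_1)},\ \dots,\ \rho^{\min(a,\sigma_m)},\ 1,\ \dots,\ 1 .$$

Every $y\in\mathcal E_w$ satisfies $\|y\|^2\le\rho^a$ and $y\Sigma_w^{-1}y^\dagger\le1$. The volume of $\mathcal E_w$ is a constant times $\rho^{ma-b}$. Its longest squared semi-axis is $\rho^a$, so a fixed fraction of its volume has $\|y\|^2\ge\rho^a/4$.

For a row vector $y$, define

$$\mathcal T(y)=\{y'\in\mathbb C^\ell:\ y'(I+y^\dagger y)^{-1}y'^\dagger\le1\}.$$

Its volume is a constant times $1+\|y\|^2$.

Let $\mathcal B_w$ be the set of $n\times\ell$ matrices whose first row $y$ lies in $\mathcal E_w$ and whose other rows lie in $\mathcal T(y)$. For $y\in\mathcal E_w$ we have $y^\dagger y\preceq\Sigma_w$, and so $I+y^\dagger y\preceq2\Sigma_w$. Thus every matrix in $\mathcal B_w$ satisfies (10).

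Define $\mathcal B$ in the same way, with $\mathcal E_w$ replaced by the ball $\|y\|^2\le\rho^a$. Then $\mathcal B_w\subset\mathcal B$ for all $w\in\mathcal W$. Integrating over the first row gives

$$\operatorname{vol}\mathcal B_w\ge c\rho^{(m+n-1)a-b},\qquad\operatorname{vol}\mathcal B\le C\rho^{(\ell+n-1)a}.$$

By (12),

$$\frac{\sum_{w\in\mathcal W}\operatorname{vol}\mathcal B_w}{\operatorname{vol}\mathcal B}\ge c\,|\mathcal W|\,\rho^{-La-b}\ge\frac{c\,\rho^{L(r-r')}}{(\log\rho)^m}.$$

This is at least $2$ for large $\rho$, uniformly in $\omega\in\Omega$.

For the given $\omega$, the decoding regions $\mathcal D_w$ of the last block are disjoint. Therefore $\sum_w\operatorname{vol}(\mathcal B_w\cap\mathcal D_w)\le\operatorname{vol}\mathcal B$, and at least half of $\sum_w\operatorname{vol}\mathcal B_w$ is decoded wrongly. With (11), this yields

$$\frac1M\sum_w\int_{\mathcal D_w^c}f(Y_p,Y_K\mid w,U)\,dY_K\ \ge\ \frac{c\,\phi(Y_p)}{(\log\rho)^m}\,\rho^{-e}, \tag{13}$$

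where

$$e=mn\,p_{K-1}+n\sum_{i=1}^m\sigma_i-(m+n-1)a+b .$$

### 4) Bounding the exponent

We show that $e\le mn\,p_K-(m+n-1)r'$. By (2) and (12), $a\le r'<\mu\le mn\le\Delta$.

*Case $a=\sigma_1$.* Here $b=ma-\sum_i\sigma_i$ and every $\sigma_i\le r'$. Hence

$$e=mn\,p_{K-1}+(n-1)\sum_{i\ge2}\sigma_i\le mn(p_K-\Delta)+(m-1)(n-1)r' .$$

The claim follows from $\Delta\ge r'$.

*Case $a<\sigma_1$.* By continuity, (12) holds with equality, so $a=r'-b/L$. Substituting,

$$e=mn\,p_K-(m+n-1)r'+\Big(1+\frac{m+n-1}{L}\Big)b-n\sum_{i=1}^m(\Delta-\sigma_i).$$

If $m=1$, then $b=0$ and the claim follows. If $m\ge2$, then $\Delta\ge mn\ge2\mu\ge2a$, so $\Delta-\sigma_i\ge2(a-\sigma_i)^+$ for every $i$. The subtracted term is then at least $2nb$. Since $L\ge m$, the coefficient of $b$ is at most $2+(n-1)/m\le2n$, and the claim follows again.

Finally, integrate (13) over $\omega\in\Omega$ and use $\Pi_0(\Omega)\ge1/3$. For large $\rho$,

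$$P_e\ge c\,(\log\rho)^{-m}\rho^{-mnp_K+(m+n-1)r'} .$$

Letting $r'\uparrow r$ proves the theorem. ∎

## Appendix B: Proofs of Lemmas 3–5

### A. Proof of Lemma 3

For matrices $A$ and $N$ of equal size,

$$I+(A+N)^\dagger(A+N)\preceq(2+2\|N\|^2)(I+A^\dagger A),$$

and the same holds with $A$ and $A+N$ exchanged. So if $\|N\|\lesssim1$, replacing $A$ by $A+N$ changes $\det(I+A^\dagger A)$ and $1+\|A\|^2$ only up to $\approx$.

On $\mathcal G$ we have $V_k=HD_k^{1/2}+N$ with $\|N\|\lesssim1$. Indeed, column $j$ of $N$ is a noise vector if antenna $j$ has been used, and is $-h_j$ otherwise. Hence

$$\Phi(V_k)\approx\Phi(HD_k^{1/2})=(\det D_k)^nF(D_k).$$

In the same way, $S_k\approx1+Q_k\|H_f\|^2$. Since $Q_k\ge1$ and $\|H_f\|\lesssim1$,

$$\Phi(V_k)\,\|H_f\|^{2mn}\lesssim S_k^{mn}\lesssim\Phi(V_k).$$

These two displays, together with $F(D_k)\|H_f\|^{2mn}\ge\xi$, give (7). ∎

### B. Proof of Lemma 4

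For $2\le j\le\mu$, let $\theta_j$ be the squared distance from $h_j/\|h_j\|$ to the span of $h_1,\dots,h_{j-1}$. Gram–Schmidt orthogonalization gives

$$\xi=\|H_f\|^{2mn}\prod_{j=1}^m\|h_j\|^{2n}\prod_{j=2}^\mu\theta_j .$$

By unitary invariance, these factors are independent, and $\theta_j$ has the $\mathrm{Beta}(n-j+1,j-1)$ law, whose density is bounded. The variables $\|h_j\|^2$ and $\|H_f\|^2$ have Gamma laws with shapes $n$ and $mn$. Thus each factor $\zeta$ satisfies $\Pi(\zeta\le x)\le Cx$. For $0<\epsilon<1$,

$$\mathbb E\,\zeta^{-(1-\epsilon)}\le1+C\int_1^\infty y^{-1/(1-\epsilon)}\,dy\le1+C/\epsilon .$$

Take $\epsilon=1/\log\rho$. By independence,

$$\mathbb E\min(\rho^{p_K},\xi^{-1})\le\rho^{\epsilon p_K}\,\mathbb E\,\xi^{-(1-\epsilon)}\lesssim1 .$$

On $\mathcal G$, (5)–(7) give $P_K\lesssim\rho+\rho\min(\rho^{p_K},\xi^{-1})$. The event $\mathcal G^c$ contributes at most $\rho^{p_K}\Pi(\mathcal G^c)=o(1)$ to $\mathbb EP_K$. Hence $\mathbb EP_k\le\mathbb EP_K\lesssim\rho$.

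For the feedback link, Hadamard's inequality in (4) gives $Q_k\le1+\|V_k\|^2$. On $\mathcal G$ this is $\lesssim P_k$. By (6), $\mathbb EQ_k^2$ is bounded by a power of $\rho$, so the contribution of $\mathcal G^c$ is $o(1)$ by the Cauchy–Schwarz inequality. Hence $\mathbb EQ_k\lesssim\rho$. ∎

### C. Proof of Lemma 5

Work on $\mathcal G$ and assume $\det(I+P_KH^\dagger H)\le\rho^{r'}$. Put $D=D_{K-1}$. Every antenna has been trained, so $D\succeq\rho I$. By (5) and (7), $P_K\gtrsim\rho/F(D)$. We also use Hadamard's inequality in the form

$$F(D')\le\prod_{j=1}^m\big((D'_{jj})^{-1}+\|h_j\|^2\big)^n, \tag{14}$$

valid for every positive diagonal $D'$.

*Step 1: $\|h_j\|^2<1/\rho$ for all $j\le\mu$.* Suppose that exactly $u\ge1$ eigenvalues of $\bar H^\dagger\bar H$ are at least $1/\rho$. Let $\gamma$ be their product, so that $\gamma\lesssim1$. Then

$$F(D)\lesssim\det(\rho^{-1}I+\bar H^\dagger\bar H)\lesssim\gamma\,\rho^{-(\mu-u)},$$

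and therefore $P_K\gtrsim\rho^{1+\mu-u}/\gamma$. Since $HH^\dagger\succeq\bar H\bar H^\dagger$,

$$\det(I+P_KH^\dagger H)\ge P_K^u\,\gamma\gtrsim\rho^{u(1+\mu-u)}\gamma^{1-u}\gtrsim\rho^\mu .$$

The last step uses $u(1+\mu-u)-\mu=(u-1)(\mu-u)\ge0$. For large $\rho$ this contradicts $r'<\mu$. So all eigenvalues of $\bar H^\dagger\bar H$ are below $1/\rho$, and so are its diagonal entries.

*Step 2: $\|h_j\|^2<1/D_{jj}$ for all $j\le m$.* Suppose this fails for some $j$, and apply (14) with $D'=D$. The $j$th factor is at most $(2\|h_j\|^2)^n\lesssim\|h_j\|^2$. By Step 1, at least $\mu-1$ of the other factors are at most $(2/\rho)^n$. All remaining factors are $\lesssim1$. Hence

$$\det(I+P_KH^\dagger H)\ge P_K\|h_j\|^2\gtrsim\rho^{1+n(\mu-1)}\ge\rho^\mu,$$

which is again a contradiction.

*Step 3: the power grew at the maximal rate.* The powers are nondecreasing, so $D_k\preceq D$ for every $k<K$. Step 2 and (14) give $F(D_k)\le2^{mn}(\det D_k)^{-n}$. By (5) and (7),

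$$P_{k+1}\gtrsim\rho\,(\det D_k)^n\qquad(1\le k<K).$$

We have $P_1=\rho^{p_1}$. If $P_i\gtrsim\rho^{p_i}$ for all $i\le k$, then $\det D_k\gtrsim\rho^{s_k}$, and so $P_{k+1}\gtrsim\rho^{1+ns_k}=\rho^{p_{k+1}}$. By induction, $P_K\gtrsim\rho^{p_K}$. ∎
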